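\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{cnj}[thm]{Conjecture}
\newtheorem{cl}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}
\newcommand{\sat}{\mathrm{sat}}

\title{\bf A short construction of sparsest $\ell$-hamiltonian saturated
$k$-uniform hypergraphs for $2\le\ell<k/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $k$-uniform hypergraph is $\ell$-hamiltonian saturated if it is maximal with
respect to having no spanning cycle whose consecutive edges share $\ell$
vertices. Ruci\'nski and \.Zak conjectured that the sparsest such hypergraphs on
$n$ vertices have $\Theta(n^\ell)$ edges. For $2\le\ell<(k-1)/2$ they proved the
upper bound $O(n^p)$, where $p=\max\{\ell,k-2\ell-1,\lceil k/2\rceil-\ell\}$. We
give a short, self-contained proof of their theorem. It yields the optimal bound
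$O(n^\ell)$ whenever $2\le\ell<k/2$.
\end{abstract}

\section{Introduction}

We write \emph{$k$-graph} for $k$-uniform hypergraph and identify a $k$-graph
with its set of edges. Let $1\le\ell<k$. A sequence of $t(k-\ell)+\ell$ distinct
vertices determines an \emph{$(\ell,k)$-path} with $t$ edges, namely the sets of
$k$ consecutive terms starting at positions $1$, $1+(k-\ell)$, $1+2(k-\ell)$, and
so on. In the same way, a cyclic sequence of $t(k-\ell)$ distinct vertices
determines an \emph{$(\ell,k)$-cycle} with $t$ edges.

A $k$-graph $H$ is \emph{$\ell$-hamiltonian} if some $(\ell,k)$-cycle in $H$
covers all its vertices. It is \emph{$\ell$-hamiltonian saturated} if it is not
$\ell$-hamiltonian, while $H+e$ is $\ell$-hamiltonian for every $k$-set of
vertices $e\notin H$. For $n$ divisible by $k-\ell$, let $\sat(n,k,\ell)$ be the
minimum size of such a $k$-graph on $n$ vertices. In all asymptotic statements
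$k$ and $\ell$ are fixed.

The graph case goes back to Clark and Entringer \cite{CE}, and the hypergraph
question to Katona and Kierstead \cite{KK}. Ruci\'nski and \.Zak
\cite[Proposition~2.1]{RZ} showed by double counting that
\begin{equation}\label{lower}
\sat(n,k,\ell)=\Omega(n^\ell)\qquad\text{for all $k\ge3$ and $1\le\ell<k$},
\end{equation}
and proposed the following.

\begin{cnj}[\cite{RZ}]\label{conj}
If $k\ge3$ and $1\le\ell<k$, then $\sat(n,k,\ell)=\Theta(n^\ell)$.
\end{cnj}

\.Zak \cite{Z} settled the case $\ell=k-1$. Ruci\'nski and \.Zak settled the
cases $\ell=1$ and $\ell\ge0.8k$ in \cite{RZ}, the case $\ell=k/2$ in \cite{RZ3},
and all $\ell>k/2$ in the recent preprint \cite{RZ5}. In the remaining range they
first obtained the bound $O(n^{(k+\ell)/2})$ \cite{RZ2}, and then the next result.

\begin{thm}[\cite{RZ4}]\label{old}
If $2\le\ell<(k-1)/2$ and $p=\max\{\ell,\,k-2\ell-1,\,\lceil k/2\rceil-\ell\}$,
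then $\sat(n,k,\ell)=O(n^p)$.
\end{thm}

Together with a modification described at the end of \cite{RZ4}, this confirms
Conjecture~\ref{conj} for $(k-1)/3\le\ell<k/2$. The authors of \cite{RZ5}
anticipate a different, possibly simpler approach to the range $2\le\ell<k/2$ and
announce a separate paper on it, which we have not seen.

Here we give a simple proof of Theorem~\ref{old}. Since $p\ge\ell$, that theorem
is contained in the following one.

\begin{thm}\label{main}
If $2\le\ell<k/2$, then $\sat(n,k,\ell)=O(n^\ell)$.
\end{thm}

Combining this with \eqref{lower}, we obtain the order of magnitude.

\begin{cor}\label{exact}
If $2\le\ell<k/2$, then $\sat(n,k,\ell)=\Theta(n^\ell)$.
\end{cor}

The first pair $(k,\ell)$ for which this improves on \cite{RZ4} is $(8,2)$.

Two ideas in our proof are due to Ruci\'nski and \.Zak (see \cite{RZ4} and its
predecessors). One is to construct only a non-hamiltonian core and then extend it
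to a maximal non-hamiltonian $k$-graph. The other is to split the vertices into
ordered classes of bounded size and to use edges with at least $k-\ell+1$
vertices in the lowest class they meet. Our condition (H1) and Fact~\ref{step}
are two-class versions of their $k$-graph $H_2$ and of its basic property.

The difference lies in the obstruction to hamiltonicity. The construction in
\cite{RZ4} is built on a maximally non-hamiltonian graph of bounded degree, and
its analysis requires the exact maximum length $\nu$ of certain paths. We need
neither. Our classes lie along a line, which a hamiltonian cycle would have to
travel from end to end and back, and there are too few vertices for such a trip.
Almost any new edge provides a shortcut.

\section{Construction}

In this section we define the core $H_0$ and deduce Theorem~\ref{main} from two
lemmas, which are proved in Sections~\ref{sec1} and~\ref{sec2}.

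\subsection{Parameters setting}

Fix $2\le\ell<k/2$ and put $d=k-\ell$, so that $d>\ell$. Let $n\ge10k^2+5k$ be
divisible by $d$. Split $V=\{1,\dots,n\}$ into consecutive intervals
$U_0,U_1,\dots,U_m$, called \emph{layers}, so that $m\ge2$ and
\begin{equation}\label{sizes}
|U_0|=10k^2,\qquad |U_1|=\dots=|U_{m-1}|=2d,\qquad 3k\le|U_m|<5k.
\end{equation}
This is possible because $2d<2k$. For $s>m$ put $U_s=\emptyset$. The largest
vertex $z=n$ will play a special role. The \emph{level} $\lambda(S)$ of a
nonempty set $S\subseteq V$ is the least $s$ with $S\cap U_s\ne\emptyset$.

\subsection{Main construction}

Let $H_0$ consist of all $k$-sets $f\subseteq V$ such that
\begin{enumerate}
\item[(H1)] $|f\cap(U_s\cup U_{s+1})|\ge d+1$, where $s=\lambda(f)$;
\item[(H2)] $f\not\subseteq U_0$;
\item[(H3)] if $z\in f$, then $f\subseteq U_m$.
\end{enumerate}

Put $L=10k^2+k$. We call a $k$-set $e\subseteq V$ \emph{spread} if, for every
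$s=0,\dots,m$, at least $\ell$ vertices of $e\setminus\{z\}$ lie outside
$U_s\cup\dots\cup U_{s+L}$.

\subsection{Proof of Theorem \ref{main}}

\begin{lem}\label{first}
The $k$-graph $H_0$ is not $\ell$-hamiltonian.
\end{lem}

\begin{lem}\label{second}
If $e$ is spread, then $H_0+e$ is $\ell$-hamiltonian.
\end{lem}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma~\ref{first}, $H_0$ is contained in a maximal non-$\ell$-hamiltonian
$k$-graph $H$ on $V$. Maximality means that $H$ is $\ell$-hamiltonian saturated.
By Lemma~\ref{second}, no edge of $H$ is spread. Hence each edge of $H$ consists
of at most $\ell-1$ arbitrary vertices and a subset of
$U_s\cup\dots\cup U_{s+L}\cup\{z\}$, for some $0\le s\le m$. The size of the
latter set is bounded in terms of $k$, so
$|H|=(m+1)\cdot O(n^{\ell-1})=O(n^\ell)$.
\end{proof}

\section{Proof of Lemma \ref{first}}\label{sec1}

We first note that the level changes slowly along a cycle in $H_0$.

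\begin{fact}\label{step}
If $f,g\in H_0$ and $|f\cap g|=\ell$, then $|\lambda(f)-\lambda(g)|\le1$.
\end{fact}

\begin{proof}
Let $s=\lambda(f)$. By (H1), at most $\ell-1$ vertices of $f$ lie outside
$U_s\cup U_{s+1}$. Thus $g$ meets $U_s\cup U_{s+1}$, and
$\lambda(g)\le\lambda(f)+1$. The same holds with $f$ and $g$ exchanged.
\end{proof}

\begin{proof}[Proof of Lemma \ref{first}]
Suppose that $C$ is a hamiltonian $(\ell,k)$-cycle in $H_0$. As $\ell<k/2$, every
vertex lies in at most two edges of $C$. The cycle has edges of level $0$, since
it covers $U_0$. By (H3) it also has an edge of level $m$, since it covers $z$.

Extend an edge of level $m$ along $C$, in both directions, to a maximal path $R$
whose edges all have positive level. By Fact~\ref{step}, each of the levels
$1,\dots,m-1$ occurs in $R$ on both sides of that edge. So $R$ has at least
$2m-1$ edges. Apart from its first $\ell$ and last $\ell$ vertices, $R$ therefore
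has at least
\[
(2m-1)d-\ell>2d(m-1)
\]
vertices. These lie outside $U_0$ and belong to no edge of $C\setminus R$, and
hence to no edge of $C$ of level $0$.

By \eqref{sizes}, $|V\setminus U_0|<2d(m-1)+5k$. Thus fewer than $5k$ vertices
outside $U_0$ belong to edges of $C$ of level $0$. By (H2), each such edge
contains one of these vertices. So $C$ has fewer than $10k$ edges of level $0$,
and they cannot cover the $10k^2$ vertices of $U_0$. This is a contradiction.
\end{proof}

\section{Proof of Lemma \ref{second}}\label{sec2}

\subsection{The idea of the proof}

Fix a spread set $e$. We form the cycle from two paths, $P$ and $Q$, both running
from $U_0$ to $U_m$. The path $P$ takes at most half of each of the layers
$U_1,\dots,U_{m-1}$, and uses $e$ to jump over many of them. The path $Q$
collects the remaining vertices in increasing order. Its first edges would then
violate (H2), and we repair them with spare vertices from the layers that $P$ has
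skipped.

\subsection{Construction of path $P$}

\begin{cl}\label{pathP}
There is an $(\ell,k)$-path $P$ in $H_0+e$ such that
\begin{enumerate}
\item[(a)] its first $\ell$ vertices lie in $U_0$ and its last $\ell$ vertices
lie in $U_m$;
\item[(b)] it has at most $d$ vertices in each of $U_1,\dots,U_{m-1}$, and at
most $2k$ in $U_m$;
\item[(c)] it is disjoint from at least $10k^2$ of the layers
$U_1,\dots,U_{m-1}$.
\end{enumerate}
\end{cl}

\begin{proof}
Let $A$ be the set of the $\ell$ smallest, and $B$ the set of the $\ell$ largest
vertices of $e\setminus\{z\}$. They are disjoint, as $k-1\ge2\ell$. Put
$i=\lambda(A)=\lambda(e)$ and $j=\lambda(B)$. Since $e$ is spread,
\begin{equation}\label{far}
j>i+L\qquad\text{and}\qquad|e\cap U_s|\le d\quad\text{for all $s$}.
\end{equation}
Order $e$ so that it begins with $A$ and ends with $B$. We extend it in both
directions by blocks of $d$ vertices, each block ordered arbitrarily. None of the
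new edges will contain $z$, so only (H1) and (H2) need checking.

\medskip\noindent\emph{To the left.}
If $A\subseteq U_0$, add nothing. Otherwise, let $h=\max\{i-1,0\}$, choose
$d$-sets $X_s\subseteq U_s\setminus e$ for $s=0,\dots,h$, and write
$X_0,\dots,X_h$ before $e$. Each new edge consists of some $X_s$ and the next
$\ell$ vertices. These $\ell$ vertices form a set of level $s$ or $s+1$ which is
not contained in $U_0$. So the edge satisfies (H1) and (H2).

\medskip\noindent\emph{To the right.}
If $j=m$, add nothing. Otherwise, for $s=j+1,\dots,m$ choose a $d$-set $Y_s$ with
\[
B\cap U_s\subseteq Y_s\subseteq U_s\setminus\{z\}.
\]
The only vertices of $e$ in these sets are those of $B\setminus U_j$, and there
are at most $\ell-1$ of them. Replace them by distinct vertices of
$U_m\setminus(e\cup Y_m\cup\{z\})$, which is possible as $|U_m|\ge3k$. This turns
each $Y_s$ into a $d$-set $Z_s$ disjoint from $e$. Write $Z_{j+1},\dots,Z_m$
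after $e$.

The first new edge, $B\cup Z_{j+1}$, has level $j$ and contains $\min B\in U_j$
as well as all of $Y_{j+1}$. So it satisfies (H1). Any later edge consists of
$\ell$ vertices of some $Z_s$ together with $Z_{s+1}$. At most $\ell-1$ of its
vertices are replacements. Hence it has level $s$ and has at least
$k-(\ell-1)=d+1$ vertices in $U_s\cup U_{s+1}$, which is (H1). All these edges
avoid $U_0$, so (H2) holds too.

\medskip
The resulting path $P$ satisfies (a) by construction. For $1\le s<m$ we have
\[
V(P)\cap U_s=\begin{cases}
X_s&\text{if }s<i,\\
e\cap U_s&\text{if }i\le s\le j,\\
Y_s&\text{if }s>j,
\end{cases}
\]
while $|V(P)\cap U_m|\le k+d+\ell-1<2k$. With \eqref{far}, this gives (b).
Finally, at least $L$ layers lie strictly between $U_i$ and $U_j$, and $e$ meets
at most $k$ of them. This gives (c).
\end{proof}

\subsection{Construction of path $Q$}

Let $S\subseteq U_0$ and $T\subseteq U_m$ be the sets of the first $\ell$ and the
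last $\ell$ vertices of $P$. Put
\[
u=|S|+|U_0\setminus V(P)|\qquad\text{and}\qquad
r=\left\lceil\frac{u}{d-1}\right\rceil\le10k^2.
\]
By Claim~\ref{pathP}(c), we can choose vertices $w_1,\dots,w_r$ from $r$
different layers among $U_1,\dots,U_{m-1}$, each of them disjoint from $P$. Let
$\sigma$ be the sequence which lists first $S$, then all vertices outside
$V(P)\cup\{w_1,\dots,w_r\}$ in increasing order, and then $T$.

The sequence $\sigma$ runs through the layers in order. It has exactly $u$ terms
in $U_0$. By \eqref{sizes} and Claim~\ref{pathP}(b), it has at least $d$ terms in
each of $U_1,\dots,U_{m-1}$ and at least $k+\ell$ terms in $U_m$. Consequently,
\begin{equation}\label{window}
\text{any $d+1$ consecutive terms of $\sigma$ starting in $U_s$ lie in
$U_s\cup U_{s+1}$.}
\end{equation}

For $t=1,\dots,r$, insert $w_t$ right after the term number $t(d-1)$ of $\sigma$,
so that $w_t$ ends up at position $td$. As $\ell\le d-1$ and $r(d-1)<u+d$, all
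insertions take place after $S$ and before $\sigma$ reaches $U_m$. The new
sequence has $n-|V(P)|+2\ell$ terms. Since $d$ divides $n$ and
$|V(P)|\equiv\ell\pmod d$, this number is congruent to $\ell$ modulo $d$. So the
sequence determines an $(\ell,k)$-path $Q$ which begins with $S$ and ends with
$T$.

\begin{cl}\label{pathQ}
Every edge of $Q$ belongs to $H_0$.
\end{cl}

\begin{proof}
The $t$-th edge $f_t$ of $Q$ occupies positions $(t-1)d+1,\dots,td+\ell$. As
$\ell<d$, position $td$ belongs to $f_t$ only.

If $t\le r$, then $f_t$ consists of $w_t$ and $k-1\ge d+1$ consecutive terms of
$\sigma$. The first of these has number $(t-1)(d-1)+1\le u$ in $\sigma$, so it
lies in $U_0$. Thus (H1) follows from \eqref{window}, and (H2) holds because
$w_t\notin U_0$.

If $t>r$, then $f_t$ consists of $k$ consecutive terms of $\sigma$, the first of
which has number at least $r(d-1)+1>u$. Thus $f_t$ avoids $U_0$, which gives
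(H2), and (H1) again follows from \eqref{window}.

Finally, if $z$ lies on $Q$, then it is among the last $\ell+1$ vertices of $Q$.
An edge containing $z$ then lies within the last $k+\ell$ vertices of $Q$, all of
which are in $U_m$. This proves (H3).
\end{proof}

\subsection{Construction of the hamiltonian cycle}

The paths $P$ and $Q$ both begin with $S$ and end with $T$. They have no other
vertex in common, and together they cover $V$. Since $\ell<d$, the sets $S$ and
$T$ meet only the first and the last edge of each path, respectively, so the
order within them is irrelevant. Following $P$ from $S$ to $T$ and returning
along $Q$, we obtain a hamiltonian $(\ell,k)$-cycle. By Claims~\ref{pathP}
and~\ref{pathQ}, it is contained in $H_0+e$. This proves Lemma~\ref{second}.
\qed

\section{Concluding remarks}

Our construction uses both bounds on $\ell$. The assumption $\ell\ge2$ allows an
edge of $Q$ to contain a distant vertex $w_t$ without violating (H1). The
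assumption $\ell<k/2$ gives every edge of a cycle a vertex that it shares with
neither neighbor. This is where we placed the vertices $w_t$, and also $z$ when
$z\in e$.

The other values of $\ell$ are exactly those treated in \cite{RZ} ($\ell=1$), in
\cite{RZ3} ($\ell=k/2$) and in the preprint \cite{RZ5} ($\ell>k/2$). Together
with those results, none of which is used in the proof of Theorem~\ref{main},
Corollary~\ref{exact} establishes Conjecture~\ref{conj} in full.

\begin{thebibliography}{9}

\bibitem{CE} L. Clark and R. Entringer, Smallest maximally nonhamiltonian graphs,
\emph{Period. Math. Hungar.} 14 (1983), 57--68.

\bibitem{KK} G. Y. Katona and H. A. Kierstead, Hamiltonian chains in hypergraphs,
\emph{J. Graph Theory} 30 (1999), 205--212.

\bibitem{RZ} A. Ruci\'nski and A. \.Zak, Hamilton saturated hypergraphs of
essentially minimum size, \emph{Electron. J. Combin.} 20(2) (2013), P25.

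\bibitem{RZ2} A. Ruci\'nski and A. \.Zak, Upper bounds on the minimum size of
Hamilton saturated hypergraphs, \emph{Electron. J. Combin.} 23(4) (2016), P4.12.

\bibitem{RZ3} A. Ruci\'nski and A. \.Zak, On the minimum size of hamiltonian
saturated hypergraphs, \emph{Electron. J. Combin.} 27(4) (2020), P4.36.

\bibitem{RZ4} A. Ruci\'nski and A. \.Zak, Constructing sparsest
$\ell$-hamiltonian saturated $k$-uniform hypergraphs for a wide range of $\ell$,
arXiv:2111.05020 (revised version of the published article).

\bibitem{RZ5} A. Ruci\'nski and A. \.Zak, Major progress on hamiltonian
saturation in hypergraphs, arXiv:2611.31599 (2026).

\bibitem{Z} A. \.Zak, Growth order for the size of smallest hamiltonian chain
saturated uniform hypergraphs, \emph{European J. Combin.} 34 (2013), 724--735.

\end{thebibliography}

\end{document}
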